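\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\core}{\lambda_{\text{\copyright}}}
\newcommand{\coreeta}{\lambda_{\text{\copyright}\eta}}
\newcommand{\ml}{\lambda_{ml^*}}
\newcommand{\lam}{\lambda}
\newcommand{\Let}[3]{\mathsf{let}\ #1=#2\ \mathsf{in}\ #3}
\newcommand{\lt}{\mathsf{let}}
\newcommand{\ass}{\mathsf{let}.\mathit{ass}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\hole}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathsf{C}}
\newcommand{\sctx}{\mathsf{S}}
\newcommand{\octx}{\mathsf{O}}
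\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\inert}{{\ast}}
\newcommand{\II}{\mathbf{I}}

\title{The greatest contextual normalizing strategy\\ for computational $\lambda$-calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the normalizing strategies of the computational core, of its extension with $\eta$, of Sabry and Wadler's $\ml$, and of Moggi's $\lam_c$. Call a step strict if its context, filled with $\Omega$, has no normal form. A strategy is normalizing exactly when it has no infinite sequence of non-strict steps. Hence strict reduction is the greatest normalizing strategy defined by a set of contexts. We also give the optimal bound on the number of strict steps, associativity included. The proofs project reduction onto a terminating first-order system.
\end{abstract}

\section{Introduction}

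A $\lam$-term may have both a normal form and an infinite reduction, so the choice of redexes matters. Curry's normalization theorem provides one safe choice, the leftmost redex. The theory of \emph{needed} redexes \cite{HL91,BKKS87} explains why it is safe: in an orthogonal system, every reducible term has a redex that all normalizing reductions must fire, and firing such redexes suffices to reach the normal form.

Computational $\lam$-calculi, which originate in Moggi's work \cite{Mog88}, are not orthogonal. Their rules include the three monadic laws, and these overlap. This paper determines the safe choices in such calculi.

\paragraph{The Computational Core.}
The smallest of them is the computational core $\core$ \cite{dLT20}. If the unit of the monad is left implicit, its terms are values $V$ and applications $VM$. With $\II=\lam x.x$, its rules are
\begin{gather*}
(\lam x.M)V\mapsto_\beta M[V/x]\qquad\qquad \II M\mapsto_{\id}M\\
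(\lam y.N)((\lam x.M)L)\mapsto_\sigma(\lam x.(\lam y.N)M)L .
\end{gather*}
Needed redexes in the classical sense may fail to exist. The term $(\lam y.yy)(\II(zz))$ has a $\sigma$-redex and an $\id$-redex. Firing either destroys the other, and both choices lead to the normal form.

\paragraph{Known Strategies.}
Faggian, Guerrieri, de'Liguoro and Treglia \cite[Sect.~8]{FGLT} prove that two strategies normalize $\core$. Both exhaust the weak, or the surface, $\beta\sigma$ steps of a term, and then treat its subterms from left to right. The remaining $\id$ steps come last. Their proof goes through factorization. They leave open the adaptation of their results to other computational calculi, such as $\ml$ \cite[Sect.~9.1]{FGLT}.

\subsection{Content and Contributions}

Let $\Omega=(\lam x.xx)(\lam x.xx)$. A context $\cc$ is \emph{strict} if $\cc\hole\Omega$ has no normal form, and a step is strict if its context is. A step is \emph{contracting} if its rule is $\beta$, $\eta$ or a unit law. We write $|N|$ for the number of applications and $\lt$s in $N$. Section~\ref{sec:prelim} has the full definitions.

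\begin{thm}[Normalizing strategies]\label{thm:main}
The following hold in each of $\core$, $\coreeta$, $\ml$ and $\lam_c$.
\begin{enumerate}
\item \emph{Bound.} If $M$ has a normal form, every maximal leftmost-outermost sequence from $M$ ends in one. Let such a sequence reach $N$ with $k$ contracting steps, and put $n=k+|N|$. Then \emph{every} reduction sequence from $M$, finite or infinite, has at most
\[ n(n+1)/2 \]
strict steps. For every $n$, some term attains this bound.
\item \emph{Characterization.} A strategy is normalizing if and only if it has no infinite sequence of non-strict steps.
\item \emph{Greatest strategy.} A strategy obtained by closing the rules under a set of contexts is normalizing if and only if all these contexts are strict. It is then hyper-normalizing. Strict reduction is itself a strategy, so it is the greatest normalizing strategy of this kind.
\end{enumerate}
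\end{thm}

The strategies of \cite{FGLT} perform only strict steps, so their normalization is a special case. The theorem removes the order on subterms and the postponement of $\id$, and it lets arbitrary steps be interleaved. It also allows a function to be simplified before it is passed as an argument. This can shorten normalization exponentially (Example~\ref{ex:exp}).

\paragraph{Outermost Reduction.}
We derive syntactic criteria too. In the core, \emph{every} outermost strategy is hyper-normalizing, with no fairness assumption. This fails in $\ml$ and $\lam_c$. In all four calculi, leftmost-outermost reduction is hyper-normalizing and outermost-fair reduction is normalizing.

\paragraph{Traces.}
Surface factorization fails in $\ml$ (Example~\ref{ex:fact}), and $\coreeta$ is not confluent \cite{dLT20}. Our proof uses neither property. It gives each normalizing term a finite \emph{trace}, the shape of its big-step evaluation. A step on terms becomes $m$ steps on traces, where $m$ counts how often the redex is evaluated. The step is strict exactly when $m>0$. On traces the monadic laws become the laws of a monoid, for which reduction lengths are easy to bound.

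\paragraph{A Roadmap.}
Section~\ref{sec:prelim} presents the calculi, and Section~\ref{sec:contexts} the contexts we use. Section~\ref{sec:traces} defines traces. Section~\ref{sec:projection} proves the projection theorem. Section~\ref{sec:normalization} proves Theorem~\ref{thm:main} and its consequences. Related work is discussed in Section~\ref{sec:related}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Computational Calculi}

All our calculi live in one syntax, taken up to renaming of bound variables:
\begin{align*}
U,V,W&::=x\mid\lam x.M &&\text{(values)}\\
L,M,N,P,Q,R&::=V\mid MN\mid\Let xMN &&\text{(terms).}
\end{align*}
There are nine rules. The first five are \emph{contracting} and the last four are \emph{structural}.
\[
\begin{array}{lrcl}
\beta&(\lam x.M)V&\mapsto&M[V/x]\\
\id&\II M&\mapsto&M\\
\eta&\lam x.Vx&\mapsto&V\\
\lt.\beta&\Let xVM&\mapsto&M[V/x]\\
\lt.\eta&\Let xMx&\mapsto&M\\[4pt]
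\sigma&(\lam y.N)((\lam x.M)L)&\mapsto&(\lam x.(\lam y.N)M)L\\
\ass&\Let y{(\Let xLM)}N&\mapsto&\Let xL{(\Let yMN)}\\
\lt.1&QN&\mapsto&\Let xQ{xN}\\
\lt.2&VQ&\mapsto&\Let xQ{Vx}
\end{array}
\]
In $\eta$ and $\lt.2$ we require $x\notin\fv(V)$. In $\sigma$, $\ass$ and $\lt.1$ we require $x\notin\fv(N)$. In $\lt.1$ and $\lt.2$, the term $Q$ is not a value. Rules may be fired at any position.

\begin{center}
\begin{tabular}{llll}
family&terms&basic rules&optional rules\\\hline
core&$V\mid VM$&$\beta,\sigma$&$\id,\eta$\\
monadic&$V\mid VW\mid\Let xMN$&$\beta,\lt.\beta,\ass$&$\lt.\eta,\eta$\\
Moggi&all terms&$\beta,\lt.\beta,\ass,\lt.1,\lt.2$&$\lt.\eta,\eta$
\end{tabular}
\end{center}

A \emph{calculus} consists of the terms of one row, all its basic rules, and any subset of its optional rules. The terms of each row are closed under its rules. We prove Theorem~\ref{thm:main} for every calculus in this sense.

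The first row with $\id$ is $\core$, and with both optional rules it is $\coreeta$. With all their rules, the other rows are $\ml$ and $\lam_c$ \cite{SW97,Mog88}. The usual presentations of $\core$ and $\ml$ write $!V$ or $[V]$ for a value that stands where a computation is expected. The position determines this marker, so we omit it.

\subsection{Steps and Strategies}

A \emph{step} is given by a term, a position and a rule that applies there. A step that fires $R$ in $\cc\hole R$ by a rule other than $\eta$ has \emph{context} $\cc$ and \emph{content} $R$. An $\eta$ step from $\cc'\hole{\lam x.Vx}$ has context $\cc'\hole{\lam x.\hole{\,}}$ and content $Vx$. Thus the content is never a value, and replacing it with $\Omega$ gives a term of the same calculus. A \emph{context of the calculus} is any $\cc$ such that $\cc\hole\Omega$ is one of its terms.

A redex is \emph{outermost} if it is not a proper subterm of a redex. It is \emph{leftmost-outermost} if it is the first redex in preorder, where $M$ precedes $N$ in both $MN$ and $\Let xMN$. If two rules apply at that position, either may be used.

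\begin{defn}[Strategies]
A term is \emph{normalizing} if it reduces to a normal form. A \emph{strategy} is a set of steps that contains a step from every non-normal term. A strategy is
\begin{itemize}
\item \emph{normalizing} if it has no infinite sequence from a normalizing term;
\item \emph{hyper-normalizing} if no reduction sequence from a normalizing term contains infinitely many of its steps.
\end{itemize}
The \emph{closure of the rules} under a set of contexts of the calculus consists of all steps whose context is in that set.
\end{defn}

\section{Strict and External Contexts}\label{sec:contexts}

\begin{defn}[Strictness]
A context $\cc$ of a calculus is \emph{strict} if $\cc\hole\Omega$ is not normalizing in that calculus. \emph{Strict reduction} is the closure of the rules under strict contexts.
\end{defn}

The next definition gives a decidable class of contexts, which we shall prove to be strict.

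\begin{defn}[External contexts]
\emph{Surface} contexts $\sctx$ and \emph{outer} contexts $\octx$ are given by
\begin{align*}
\sctx::={}&\hole{\,}\mid\sctx N\mid M\sctx\mid(\lam x.\sctx)N\mid\Let x\sctx N\mid\Let xM\sctx\\
\octx::={}&\hole{\,}\mid\lam x.\octx\mid y\octx\mid(\lam x.\octx)(yN)\mid(\lam x.P)(y\octx)\\
&\mid\Let x{yN}\octx\mid\Let x{y\octx}P .
\end{align*}
Each production other than $\hole{\,}$ adds one \emph{frame}. A context is \emph{external} if it has the form $\octx\hole\sctx$. A step is external if its context is.

An occurrence of an application or a $\lt$ is external if the context around it is. An occurrence of an abstraction is external if the context around its body is.
\end{defn}

So a step is external exactly when its redex is. In the core, $\sctx$ gives the surface contexts of \cite{FGLT}, which include the weak ones.

\begin{fact}[Shapes]\label{fact:shapes}
A term of a calculus that is not itself a redex for a basic rule has one of the forms
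\[ x\qquad\lam x.P\qquad yN\qquad(\lam x.P)(yN)\qquad\Let x{VW}P . \]
The fourth form occurs only in the core family and the fifth only outside it. Outside the core family, $N$ is a value in the third form.
\end{fact}

\begin{proof}
In the core, $(\lam x.P)M$ is a $\beta$- or $\sigma$-redex unless $M=yN$. Elsewhere, an application that is not a $\lt.1$- or $\lt.2$-redex has the form $VW$, and it is a $\beta$-redex unless $V$ is a variable. Finally, $\Let xMP$ is a basic redex unless $M$ is an application. In the Moggi family that application may itself be a $\lt.1$- or $\lt.2$-redex, and we count this case under the fifth form as well.
\end{proof}

Thus, in the fifth form, the bound term is an application that is either a basic redex or of the form $yW$. This is all that we use about it.

\begin{lem}[External steps]\label{lem:external}\hfill
\begin{enumerate}
\item In every calculus, leftmost-outermost steps are external.
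\item In the core family, a non-variable occurrence that is not properly inside a $\beta$- or $\sigma$-redex is external. In particular, all outermost steps are external.
\end{enumerate}
\end{lem}

\begin{proof}
Both points are proved by induction on the term. If the occurrence is the whole term, its context is $\hole{\,}$ or $\lam x.\hole{\,}$. Otherwise Fact~\ref{fact:shapes} applies.

For $\lam x.P$ and $yN$, apply the induction hypothesis to $P$ or $N$ and add an outer frame. Do the same for an occurrence in the subterm $P$ or $N$ of $(\lam x.P)(yN)$. The two remaining occurrences, $\lam x.P$ and $yN$, have surface contexts.

The fifth form arises only in Point~1. If the bound term is a redex, it is the leftmost-outermost one, and its context is surface. Otherwise the bound term is $yW$. The redex is then in $W$ or in $P$, and we again add an outer frame.
\end{proof}

\begin{rem}[The iterated strategies]\label{rem:iterated}
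The strategies of \cite{FGLT} descend through terms that are not $\beta$- or $\sigma$-redexes, and then perform a surface step. Their final $\id$ steps take place in $\beta\sigma$-normal terms. By Lemma~\ref{lem:external}.2, all these steps are external.
\end{rem}

\begin{exmpl}[Failure of surface factorization]\label{ex:fact}
In $\ml$ and in $\lam_c$,
\begin{align*}
\Let x{zz}{\lam y.(\Let wy{xw})}&\to\Let x{zz}{\lam y.xy}\\
&\to\Let x{zz}x\ \to\ zz .
\end{align*}
The first term has no surface step, and non-surface steps cannot remove its outer $\lt$. So $zz$ cannot be reached by surface steps followed by non-surface steps.
\end{exmpl}

\section{Evaluation with Traces}\label{sec:traces}

In this section and the next, terms range over the whole syntax. We add a constant $\inert$, which is a value and stands for any variable that will never be instantiated.

\subsection{Runs}

\emph{Traces} are the first-order terms
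\[ r,s,t::=\one\mid\zero\mid @(r,s,t)\mid s\cdot t\mid[s,t]. \]
A \emph{subject} $J$ is a closed term, or a pair $V\bullet W$ of closed values, read as the call of $V$ on $W$. The judgement $J\Downarrow^tU$ says that $J$ has result $U$ and trace $t$. Its rules are:
\begin{gather*}
\frac{}{V\Downarrow^{\one}V}\,(\text{val})\qquad
\frac{M\Downarrow^rV\quad N\Downarrow^sW\quad V\bullet W\Downarrow^tU}{MN\Downarrow^{@(r,s,t)}U}\,(\text{app})\\[6pt]
\frac{M\Downarrow^sV\quad N[V/x]\Downarrow^tU}{\Let xMN\Downarrow^{s\cdot t}U}\,(\text{let})\qquad
\frac{M[W/x]\Downarrow^tU}{(\lam x.M)\bullet W\Downarrow^tU}\,(\text{call})\\[6pt]
\frac{}{\inert\bullet\inert\Downarrow^{\zero}\inert}\,(\text{stop})\qquad
\frac{M[\inert/x]\Downarrow^sV\quad\inert\bullet V\Downarrow^t\inert}{\inert\bullet(\lam x.M)\Downarrow^{[s,t]}\inert}\,(\text{probe})
\end{gather*}
The first four rules are ordinary call-by-value evaluation. The last two make $\inert$ explore its argument completely.

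The subject determines the last rule. The subject of each premise is determined by the results of the earlier premises. Hence \emph{a subject has at most one derivation}. A call of $\inert$ can only return $\inert$. The term $\Omega$ has no derivation, since any derivation for it would contain a smaller one.

\begin{defn}[Runs]
A \emph{run} of a closed term $M$ is a pair of derivations of $M\Downarrow^sV$ and $\inert\bullet V\Downarrow^t\inert$. If it exists, $M$ \emph{converges} and $\tr(M)=[s,t]$. For an open term, these notions refer to the term obtained by substituting $\inert$ for every free variable.
\end{defn}

This substitution turns a step into a step with the same rule and position. So, when reasoning about runs, we assume that it has been performed.

\subsection{Multiplicities}

To follow one occurrence through a run, we use holes with arguments, as in \cite{San98}. Fix a context $\cc$, and let $\vec x$ list the variables it binds at its hole. \emph{Extended terms} may contain \emph{holes} $X(\vec V)$, where $\vec V$ is a list of values of the same length as $\vec x$. A hole is not a value, and substitution acts on its arguments. A term without holes is \emph{plain}.

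Let $P$ be plain with $\fv(P)\subseteq\vec x$. A \emph{$P$-derivation} or \emph{$P$-run} may also use the rule
\[ \frac{P[\vec V/\vec x]\Downarrow^tU}{X(\vec V)\Downarrow^tU}\,(\text{hole}). \]
Such derivations are again unique. The \emph{filling} $J^P$ replaces each $X(\vec V)$ in $J$ with $P[\vec V^P/\vec x]$. Filling commutes with substitution, and it sends $\cc\hole{X(\vec x)}$ to $\cc\hole P$.

\begin{lem}[Filling]\label{lem:filling}
$J$ has a $P$-derivation if and only if $J^P$ has a derivation. The traces are equal, and the second result is the filling of the first.
\end{lem}

\begin{proof}
Given a $P$-derivation, fill every judgement and delete the (hole) rules. This gives a derivation for $J^P$ with the stated trace and result.

For the converse, use induction on the derivation for $J^P$. If $J=X(\vec V)$, it suffices to treat $P[\vec V/\vec x]$, which has the same filling and is not a hole. If $J$ is not a hole, it selects the same rule as $J^P$. Treat the premises from left to right. Each has a $P$-derivation by the induction hypothesis. By the first part and uniqueness, its result fills to the result in the given derivation. So the induction hypothesis applies to the next premise.
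\end{proof}

\begin{defn}[Multiplicity]
If $\cc\hole P$ converges, $m(\cc,P)$ is the number of (hole) rules in the $P$-run of $\cc\hole{X(\vec x)}$. A step from a convergent term, with context $\cc$ and content $R$, has \emph{multiplicity} $m(\cc,R)$.
\end{defn}

\begin{lem}[Genericity]\label{lem:generic}
For any $P$, the term $\cc\hole\Omega$ converges if and only if $\cc\hole P$ converges and $m(\cc,P)=0$.
\end{lem}

\begin{proof}
An $\Omega$-run cannot use (hole), because $\Omega$ has no derivation. A run that does not use (hole) is a $P$-run for every $P$. Conclude by Lemma~\ref{lem:filling}.
\end{proof}

\begin{lem}[External multiplicity]\label{lem:one}
If $\cc$ is external and $\cc\hole P$ converges, then $m(\cc,P)=1$.
\end{lem}

\begin{proof}
A derivation for a plain subject never uses (hole), and its result is plain.

First let $\sctx$ and $\vec V$ be plain, with $\sctx\hole{X(\vec V)}$ closed. We claim that a $P$-derivation for this term uses (hole) once and has a plain result. We use induction on the number of frames. With no frame, the premise $P[\vec V/\vec x]$ is plain. For $(\lam x.\sctx')N$ and $\Let xN{\sctx'}$, the term $N$ returns a plain value. The body is evaluated once after substituting that value, and the induction hypothesis applies to it. For the other frames, the induction hypothesis applies to one premise, and all other premises are plain. This proves the claim. Since the result is plain, the second half of a run adds no (hole) rule.

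Now consider a closed term $\octx\hole{\sctx\hole{X(\vec V)}}$, and use induction on the number of frames of $\octx$. By closedness, the head $y$ of the first frame, if it has one, is $\inert$. If $T$ is the term inside that frame, the whole term is one of
\begin{gather*}
\lam x.T\qquad(\lam x.T)(\inert N)\qquad\Let x{\inert N}T\\
\inert T\qquad(\lam x.Q)(\inert T)\qquad\Let x{\inert T}Q
\end{gather*}
with $N$ and $Q$ plain. Recall that calls of $\inert$ return $\inert$. In the first line, all (hole) rules of the run lie in a single run of $T[\inert/x]$. In the second line, they lie in a single run of $T$. The induction hypothesis applies in both cases.
\end{proof}

\section{Projecting Reduction onto Traces}\label{sec:projection}

\subsection{The Projection Theorem}

Each rule on terms has a counterpart on traces:
\[
\begin{array}{lrcll}
\beta,\eta&@(\one,\one,t)&\mapsto&t\\
\id&@(\one,t,\one)&\mapsto&t\\
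\lt.\beta&\one\cdot t&\mapsto&t\\
\lt.\eta&t\cdot\one&\mapsto&t\\[4pt]
\sigma&@(\one,@(\one,r,s),t)&\mapsto&@(\one,r,@(\one,s,t))\\
\ass&(r\cdot s)\cdot t&\mapsto&r\cdot(s\cdot t)\\
\lt.1&@(r,s,t)&\mapsto&r\cdot @(\one,s,t)&(r\neq\one)\\
\lt.2&@(\one,s,t)&\mapsto&s\cdot @(\one,\one,t)&(s\neq\one).
\end{array}
\]
We also use the \emph{silent} rule $[\zero,\zero]\mapsto\zero$.

\begin{thm}[Projection]\label{thm:projection}
Let $M\to N$ be a step by any of the nine rules, say $\rho$. Then $M$ converges if and only if $N$ does.

Suppose they converge, and let $m$ be the multiplicity of the step. Then $\tr(M)$ reduces to $\tr(N)$ by exactly $m$ steps of the trace rule $\rho$, followed, if $\rho=\eta$, by some silent steps. The $m$ steps are performed innermost first, at the subtraces that label the (hole) rules.
\end{thm}

We treat $\eta$ separately, since it rewrites values.

\begin{lem}[Root steps]\label{lem:root}
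Let $R\mapsto_\rho R'$ with $\rho\neq\eta$, $R$ plain and $\fv(R)\subseteq\vec x$. Let $\vec V$ be closed extended values. For any $P$, the term $R[\vec V/\vec x]$ has a $P$-derivation if and only if $R'[\vec V/\vec x]$ has one. The results are equal, and the traces are related by the trace rule $\rho$ at the root.
\end{lem}

\begin{proof}
The two terms form a closed instance of $\rho$. We name its components as in the list of rules in Section~\ref{sec:prelim}. Inverting the evaluation rules shows that either side has result $U$ exactly when the following premises hold:
\[
\begin{array}{ll}
\beta,\ \lt.\beta:&M[V/x]\Downarrow^tU\\
\id,\ \lt.\eta:&M\Downarrow^tU\\
\sigma,\ \ass:&L\Downarrow^rV,\quad M[V/x]\Downarrow^sW,\quad N[W/y]\Downarrow^tU\\
\lt.1:&Q\Downarrow^rV,\quad N\Downarrow^sW,\quad V\bullet W\Downarrow^tU\\
\lt.2:&Q\Downarrow^sW,\quad V\bullet W\Downarrow^tU.
\end{array}
\]
The traces of the two sides are then the two sides of the trace rule. In the last two lines $Q$ is an application or a $\lt$, so its trace is not $\one$.
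\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection} for $\rho\neq\eta$]
Write the step as $\cc\hole R\to\cc\hole{R'}$. By Lemma~\ref{lem:filling}, we must compare the $R$-run and the $R'$-run of the same term $\cc\hole{X(\vec x)}$.

Suppose that $J\Downarrow^tU$ has an $R$-derivation with $m$ (hole) rules. We show, by induction on it, that there is an $R'$-derivation of $J\Downarrow^{t'}U$ with $t\to_\rho^mt'$.

If the last rule is not (hole), apply the induction hypothesis to the premises. Their results do not change, so the same rule applies.

Otherwise $J=X(\vec V)$, and the premise is $R[\vec V/\vec x]\Downarrow^tU$. The induction hypothesis gives an $R'$-derivation of $R[\vec V/\vec x]\Downarrow^{t''}U$ with $t\to_\rho^{m-1}t''$. Lemma~\ref{lem:root} gives an $R'$-derivation of $R'[\vec V/\vec x]\Downarrow^{t'}U$ with $t''\mapsto_\rho t'$. Conclude by (hole). This construction performs the trace steps in the stated order and at the stated positions.

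Conversely, induction on $R'$-derivations produces $R$-derivations with the same results. In the (hole) case, the induction hypothesis gives an $R$-derivation for $R'[\vec V/\vec x]$. Lemma~\ref{lem:root} turns it into one for $R[\vec V/\vec x]$, and (hole) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection} for $\rho=\eta$]
Write the step as $\cc'\hole{\lam x.Vx}\to\cc'\hole V$. If $V$ is an abstraction, the $\beta$ step that fires $Vx$ has the same source, target, context and content. That case is already proved. So let $\vec x=\vec z,x$, and assume that $V$ is $\inert$ or one of the $\vec z$.

Consider the extended terms in which holes occur only in values $\lam x.X(\vec V,x)$ with $x\notin\fv(\vec V)$. This class is closed under substitution. We denote such a value by $E(W)$, where $W=V[\vec V/\vec z]$ is $\inert$ or one of the $\vec V$. The other arguments do not affect evaluation.

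The \emph{erasure} $J^-$ replaces each $E(W)$ with $W^-$, recursively. It commutes with substitution, and it sends $\cc'\hole{\lam x.X(\vec z,x)}$ to $N$. Every closed value of the class has the form $E^j(W)$, where $j\geq0$ and $W$ is \emph{ordinary}: it is $\inert$, or an abstraction whose body is not a hole.

Put $\alpha(t)=@(\one,\one,t)$. In a $(Vx)$-derivation, the subject $E(W)\bullet U$ unfolds to $W\bullet U$ by (call), (hole), (app) and two (val) rules. This uses one (hole) rule and adds one $\alpha$ to the trace. Iterating gives three derived rules, in which $W$ and $\lam y.Q$ are ordinary:
\begin{gather*}
\frac{W\bullet U\Downarrow^tU'}{E^j(W)\bullet U\Downarrow^{\alpha^j(t)}U'}\,(\text{i})\qquad
\frac{Q[\inert/y]\Downarrow^sU\quad\inert\bullet U\Downarrow^t\inert}{\inert\bullet E^j(\lam y.Q)\Downarrow^{[\alpha^j(s),t]}\inert}\,(\text{ii})\\[6pt]
\frac{j\geq1}{\inert\bullet E^j(\inert)\Downarrow^{[\alpha^j(\zero),\zero]}\inert}\,(\text{iii}).
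\end{gather*}
Each contains exactly $j$ (hole) rules, one for each displayed $\alpha$. Each is the only way to derive a judgement for its subject.

A derivation for a subject of the class therefore splits into blocks. A block is a single (val), (app) or (let) rule, or else rule (i) together with the (call), (stop), (ii) or (iii) that derives its premise. Erasure turns each block into a single rule whose premises are the erased premises of the block. Here (i) disappears, (ii) becomes (probe), and (iii) becomes (stop). Moreover, the block selected by $J$ erases to the rule selected by $J^-$.

By induction on the blocks, $J\Downarrow^tU$ implies $J^-\Downarrow^{t'}U^-$ for some $t'$. Conversely, if $J^-$ has a derivation then so has $J$. This follows by induction on the derivation for $J^-$, treating the premises from left to right as in Lemma~\ref{lem:filling}. The trace $t'$ arises from $t$ by removing one $\alpha$ for each (hole) rule, and then performing one silent step for each use of (iii).
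\end{proof}

\subsection{Measuring Traces}

Fix a calculus. In the Moggi family, put $\delta(t)=1$ if $t\neq\one$, and $\delta(\one)=0$. In the other families, put $\delta(t)=0$ for all $t$. Thus $\delta$ counts a $\lt$ that $\lt.1$ or $\lt.2$ may still create. The \emph{size} $\|t\|$ and the \emph{potential} $\Phi(t)$ are defined below, where $d=\delta(r)+\delta(s)$.
\[
\begin{array}{c|l|l}
&\text{size}&\text{potential}\\\hline
\one,\ \zero&0&0\\
{[s,t]}&\|s\|+\|t\|&\Phi(s)+\Phi(t)\\
s\cdot t&\|s\|+\|t\|+1&\Phi(s)+\Phi(t)+\|s\|+1\\
@(r,s,t)&\|r\|+\|s\|+\|t\|+1+d&\Phi(r)+\Phi(s)+\Phi(t)+\|r\|+\|s\|+1+2d
\end{array}
\]

\begin{lem}[Potential]\label{lem:potential}\hfill
\begin{enumerate}
\item $\Phi(t)\leq\|t\|(\|t\|+1)/2$.
\item A trace step for a rule of the calculus lowers $\Phi$ by at least $1$. A silent step changes neither size nor potential.
\item A contracting trace step lowers the size by exactly $1$, and a structural one preserves it. The only possible exception is a step, in the Moggi family, at the root of the first or second argument of an $@$.
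\end{enumerate}
\end{lem}

\begin{proof}
Let $T(n)=n(n+1)/2$, so that $T(a+b)=T(a)+T(b)+ab$. Point~1 follows by induction on the trace. For $@(r,s,t)$, put $q=\|r\|+\|s\|+\|t\|$. Then
\[ T(q+1+d)\geq T(\|r\|)+T(\|s\|)+T(\|t\|)+q+T(1+d), \]
and $T(1+d)\geq1+2d$ for $d=0,1,2$. The case $s\cdot t$ is the same computation with two arguments and $d=0$. The case $[s,t]$ uses $T(a+b)\geq T(a)+T(b)$.

For Points 2 and 3, recall that $\delta$ vanishes in the calculi with $\id$ or $\sigma$. The rules $\lt.1$ and $\lt.2$ occur only in the Moggi family. A step at the root causes the following decreases:
\[
\begin{array}{l|cccc}
&\beta,\eta,\lt.\beta&\id,\lt.\eta&\sigma,\ass&\lt.1,\lt.2\\\hline
\text{size}&1&1&0&0\\
\text{potential}&1&\|t\|+1&\|r\|+1&1
\end{array}
\]
No step increases $\delta$, because $\one$ is irreducible. The clauses for size and potential are monotone in the size, potential and $\delta$ of the arguments. By induction on the position of the step, the size never increases and the potential strictly decreases.

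The size changes as in the table unless a summand $\delta$ changes above the step. For that, the first or second argument of an $@$ must become $\one$, so the step must be at its root. Finally, the two sides of the silent rule have the same size, potential and $\delta$.
\end{proof}

\section{Normalization and Normalizing Strategies}\label{sec:normalization}

Throughout this section we fix a calculus. By Theorem~\ref{thm:projection} and Lemma~\ref{lem:potential}, every step $M\to N$ of multiplicity $m$ from a convergent term satisfies
\begin{equation}\label{eq:decrease}
\Phi(\tr(N))\leq\Phi(\tr(M))-m .
\end{equation}

\subsection{Normalization via Convergence}

\begin{lem}[Normal forms]\label{lem:nf}
Every normal form $N$ converges, and $\|\tr(N)\|=|N|$.
\end{lem}

\begin{proof}
Use induction on the normal form, with the cases given by Fact~\ref{fact:shapes}. If $\tr(Q)=[s,t]$ and $\tr(P)=[s',t']$, then
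\begin{align*}
\tr(x)&=[\one,\zero]\\
\tr(\lam x.P)&=[\one,[s',t']]\\
\tr(yQ)&=[@(\one,s,t),\zero]\\
\tr((\lam x.P)(yQ))&=[@(\one,@(\one,s,t),s'),t']\\
\tr(\Let x{yQ}P)&=[@(\one,s,t)\cdot s',t'].
\end{align*}
Each application or $\lt$ contributes $1$ to the size. In the Moggi family $Q$ is a value, so $s=\one$ and every summand $\delta$ vanishes.
\end{proof}

\begin{thm}[Convergence]\label{thm:convergence}\hfill
\begin{enumerate}
\item A term of the calculus is normalizing if and only if it converges.
\item A step is non-strict if and only if its source is normalizing and its multiplicity is $0$.
\item Every external context of the calculus is strict.
\end{enumerate}
\end{thm}

\begin{proof}
A normalizing term converges by Lemma~\ref{lem:nf} and Theorem~\ref{thm:projection}. Conversely, let $M$ converge. Then all its reducts converge. Leftmost-outermost steps from them have multiplicity $1$, by Lemmas~\ref{lem:external} and~\ref{lem:one}. By~\eqref{eq:decrease}, every maximal leftmost-outermost sequence from $M$ is finite, so it ends in a normal form.

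Point~2 follows from Point~1 and Lemma~\ref{lem:generic}. For Point~3, suppose that $\cc$ is external and $\cc\hole\Omega$ converges. Then $m(\cc,\Omega)$ is $0$ by Lemma~\ref{lem:generic} and $1$ by Lemma~\ref{lem:one}, a contradiction.
\end{proof}

\begin{prop}[Counting contracting steps]\label{prop:count}
Consider a reduction sequence from $M$ to a normal form $N$. In the Moggi family, assume that its steps are outermost. Then the multiplicities of its contracting steps sum to $\|\tr(M)\|-|N|$.
\end{prop}

\begin{proof}
This follows from Theorem~\ref{thm:projection} and Lemmas~\ref{lem:potential}.3 and~\ref{lem:nf}, once we exclude the exception in Lemma~\ref{lem:potential}.3.

Take an outermost step in the Moggi family. Its content is not an immediate subterm of an application, since that application would be a $\lt.1$- or $\lt.2$-redex. Holes are not values, so substitution never moves a hole to such a position. Hence no (hole) rule of the run derives the first or second premise of an (app) rule. No projected step is therefore at the root of the first or second argument of an $@$.
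\end{proof}

Normal forms in $\core$ are unique, by confluence \cite{dLT20}. So in $\core$ all external sequences from a term to its normal form have the same total number of $\beta$ and $\id$ steps.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Bound.} Let $M$ be normalizing. The proof of Theorem~\ref{thm:convergence} shows that every maximal leftmost-outermost sequence from $M$ ends in a normal form, and that its steps have multiplicity $1$. By Proposition~\ref{prop:count},
\[ n=k+|N|=\|\tr(M)\| . \]
Now take any reduction sequence from $M$. By~\eqref{eq:decrease}, the potential never increases along it. By Theorem~\ref{thm:convergence}.2, the potential decreases at every strict step. So there are at most $\Phi(\tr(M))\leq n(n+1)/2$ strict steps.

\smallskip
\emph{Optimality.} Write $M\circ N$ for $(\lam x.N)M$ in the core family, and for $\Let xMN$ otherwise. Terms built from variables by $\circ$ are binary trees. All their internal nodes have surface contexts, which are strict by Theorem~\ref{thm:convergence}.3. After renaming bound variables, $\sigma$ or $\ass$ performs the rotation
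\[ (L\circ M)\circ N\mapsto L\circ(M\circ N) \]
at any node.

Let $h$ be the sum, over the internal nodes, of the number of internal nodes in the left subtree. A rotation in which $L$ is a leaf lowers $h$ by exactly $1$. Such a rotation exists whenever $h>0$: start at a node whose left child is internal, and descend to the left.

Take the left comb with $n$ internal nodes. Its trace has size $n$, and $h=n(n-1)/2$. That many rotations turn it into a right comb. Then $n$ root steps of $\beta$ or $\lt.\beta$ lead to a variable. This makes $n(n+1)/2$ strict steps.

\smallskip
\emph{Characterization.} An infinite sequence of non-strict steps starts from a normalizing term, by Theorem~\ref{thm:convergence}.2. So a strategy that has such a sequence is not normalizing. Conversely, suppose that a strategy has an infinite sequence from a normalizing term. By the bound, some tail of that sequence has only non-strict steps.

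\smallskip
\emph{Greatest strategy.} If all the contexts are strict, the strategy is hyper-normalizing by the bound. If one of them, $\cc$, is not strict, then $\cc\hole\Omega$ is normalizing and the strategy contains the loop $\cc\hole\Omega\to_\beta\cc\hole\Omega$. Finally, every non-normal term has a leftmost-outermost step. This step is external, hence strict, so strict reduction is a strategy.
\end{proof}

In $\core$, the sequence that attains the bound consists of surface $\beta\sigma$ steps. So the bound is optimal even for the iterated surface strategy of \cite{FGLT}. On other terms, strict reduction can be much faster than both iterated strategies.

\begin{exmpl}[An exponential gain]\label{ex:exp}
In $\core$, define
\[ M_0=fz,\qquad M_{j+1}=(\lam f.M_j)(\lam x.f(fx)),\qquad N_j=M_j[\II/f]. \]
For a closed value $V$, put $V_0=V$ and $V_{i+1}=\lam x.V_i(V_ix)$. Then $M_j[V/f]$ reduces to $V_jz$ in $j$ root steps.

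Any call of $V_j$ leads to a call of $V$. Taking $V=\lam x.\Omega$ shows that the context $(\lam f.M_j)(\lam x.\hole{\,})$ is strict. Hence the three steps
\[ N_{j+1}\to_{\id}(\lam f.M_j)(\lam x.\II x)\to_\beta(\lam f.M_j)\II\to_\beta N_j \]
are strict, and $N_j$ reaches $z$ in $3j+1$ strict steps.

For $V=\II$, let $c_i$ be the size of the trace of $V_i\bullet\inert$. Then $c_0=0$ and $c_{i+1}=2c_i+2$. It follows that
\[ \|\tr(N_j)\|=j+1+c_j=2^{j+1}+j-1 . \]
By Proposition~\ref{prop:count}, every external normalization of $N_j$ has that many contracting steps. By Remark~\ref{rem:iterated}, this applies to both strategies of \cite{FGLT}.
\end{exmpl}

\subsection{Outermost Reduction}

\begin{cor}[Outermost strategies]
External reduction and leftmost-outermost reduction are hyper-normalizing in every calculus. In $\core$ and $\coreeta$, so is the strategy of all outermost steps.
\end{cor}

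\begin{proof}
These steps are strict by Lemma~\ref{lem:external} and Theorem~\ref{thm:convergence}.3. Apply Theorem~\ref{thm:main}.1.
\end{proof}

The last statement fails in $\ml$ and $\lam_c$. The term
\[ \Let x{(\lam w.\lam u.z)z}{x(\lam y.\Omega)} \]
normalizes to $z$, yet $\Omega$ is one of its outermost redexes. A weak fairness condition is enough to exclude this behavior.

\begin{defn}[Fairness]
An infinite sequence is \emph{unfair} if, from some point on, one fixed position always holds an outermost redex and no step takes place at that position. A maximal sequence is \emph{outermost-fair} if it is not unfair.
\end{defn}

\begin{lem}[Persistence]\label{lem:persistence}\hfill
\begin{enumerate}
\item Every ancestor of an external occurrence is external.
\item If a position $p$ holds an external redex before a non-external step, it holds an external redex after the step.
\end{enumerate}
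\end{lem}

\begin{proof}
For Point~1, cut the context $\octx\hole\sctx$ at the ancestor, or at its body if it is an abstraction. The cut falls between two frames, except at the node $y\octx'$ of a frame $(\lam x.P)(y\octx')$ or $\Let x{y\octx'}P$. There it leaves a surface frame. In all cases the resulting context is external.

For Point~2, we use the following consequence of the grammar of $\sctx$:
\begin{quote}
$(\dagger)$ if an application or a $\lt$ is external, so are its immediate non-value subterms, and so is an abstraction in its function position.
\end{quote}
By Point~1, the step is neither at $p$ nor above it.

Suppose the step is disjoint from $p$. By Point~1 and $(\dagger)$, it is not at the root of a side term $yN$ or $\lam x.P$ of an outer frame. So all frames around $p$ keep their form.

Suppose it is strictly below $p$. The rule at $p$ tests that certain subterms are non-values or have given constructors. The applications, $\lt$s and function-position abstractions tested in this way are external by $(\dagger)$, used twice for $\sigma$. For $\eta$, the body $Vx$ has the same context as the redex. So the step is at none of these positions. The variables that the rule tests cannot be reduced. Its remaining conditions are preserved, because steps turn values into values and create no free variables. Hence $p$ still holds a redex for the same rule, with the same context.
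\end{proof}

\begin{thm}[Outermost-fair normalization]
In every calculus, an outermost-fair sequence from a normalizing term ends in a normal form.
\end{thm}

\begin{proof}
Let $M_0\to M_1\to\cdots$ be infinite, with $M_0$ normalizing. By Theorem~\ref{thm:main}.1, from some index $i_0$ on no step is strict, hence none is external. Every $M_i$ has an external redex. Choose $i\geq i_0$ and a position $p$ of an external redex of $M_i$, with $p$ as short as possible over all such choices.

By Lemma~\ref{lem:persistence}.2, $p$ holds an external redex in every later term. So no later step takes place at $p$. By Lemma~\ref{lem:persistence}.1 and minimality, that redex is always outermost. The sequence is therefore unfair.
\end{proof}

\subsection{Irrelevance of Identity and $\eta$}

In \cite[Sect.~8.1]{FGLT} it is proved that $\id$ does not affect the existence of normal forms in $\core$. Convergence is defined without reference to a calculus, so we obtain more.

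\begin{cor}[Invariance]
Whether a term is normalizing does not depend on the calculus in which it is considered. In particular, it does not depend on $\id$, $\lt.\eta$ or $\eta$. The property is invariant under conversion by all nine rules. The translations between $\core$ and $\ml$ of \cite[Sect.~3.1]{FGLT} preserve and reflect it.
\end{cor}

\begin{proof}
The claims about calculi and conversion follow from Theorems~\ref{thm:convergence}.1 and~\ref{thm:projection}. The translations use two kinds of replacement. One replaces $xQ$ with $\Let yQ{xy}$ for a non-value $Q$, which is a $\lt.2$ step. The other exchanges $(\lam x.N)M$ and $\Let xMN$. If $M$ is a value, both terms reduce to $N[M/x]$. Otherwise the first reduces to the second by $\lt.2$ and $\beta$.
\end{proof}

\section{Conclusions and Related Work}\label{sec:related}

\subsection{Discussion: the Scope of the Characterization}

The restriction to sets of contexts in Theorem~\ref{thm:main}.3 is necessary, because arbitrary normalizing strategies have no greatest element. Let $D=\lam x.\lam y.xx$, $T_0=DD$ and $T_{i+1}=\lam y.T_i$. Consider the steps
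\[ (\lam u.z)(\lam v.T_i)\to(\lam u.z)(\lam v.T_{i+1})\qquad(i\geq0). \]
By Theorem~\ref{thm:main}.2, adding any one of them to strict reduction gives a normalizing strategy. No normalizing strategy contains them all.

Strictness is undecidable: for closed $M$, the context $(\lam u.M)(\lam v.\hole{\,})$ is strict exactly when $M$ has no normal form. An implementation must therefore use a sound approximation, such as the external contexts. Theorem~\ref{thm:main} shows that any such approximation may be added to leftmost-outermost reduction, with no further termination argument and with the same bound.

\subsection{Related Work}

\paragraph{Call-by-Value Normalization.}
The closest result is the normalization theorem of \cite{FGLT}, whose strategies generalize those of the shuffling calculus \cite{GPR17}. That paper also studies values, factorization, and weak and surface normal forms, which we do not treat. Faggian and Guerrieri \cite{FG22} iterate surface reduction without a left-to-right bias in the call-by-name and call-by-value $\lam$-calculi.

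Accattoli, Guerrieri and Leberle \cite{AGL21} prove normalization of an external strategy for the value substitution calculus, and measure its length with multi types. Our external contexts are analogous to theirs. The size of a trace plays the role of the size of a minimal type derivation. Their calculus has no identity, $\eta$ or commutation rules, and they point out that multi types do not count commuting conversions. The potential $\Phi$ does count them. Genericity for the value substitution calculus is proved by Arrial, Guerrieri and Kesner \cite{AGK24}. Lemma~\ref{lem:generic} is a simple version of that property for runs.

\paragraph{Neededness and Fairness.}
Needed reduction is due to Huet and L\'evy \cite{HL91} and, for the $\lam$-calculus, to Barendregt, Kennaway, Klop and Sleep \cite{BKKS87}. Testing a position by putting $\Omega$ there is a classical idea from strictness analysis. It is used, for instance, in the neededness theorem of \cite{BLM21}. Kesner, R\'ios and Viso \cite{KRV18} identify needed positions through typing derivations, much as we identify strict positions through runs.

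Outermost-fair normalization goes back to O'Donnell \cite{OD77}. It was extended to higher-order systems whose critical pairs are trivial \cite{vR97,vO99}, a condition that associativity violates. Van Oostrom and Toyama \cite{vOT16} prove hyper-normalization of the left-outer strategy for a class of systems with critical pairs, by means of random descent. Strict reduction does not have random descent, as Example~\ref{ex:exp} shows.

\paragraph{Other Related Work.}
The rules for $\inert$ follow the read-back of Gr\'egoire and Leroy \cite{GL02} and the eager normal forms of Lassen \cite{Las05}. Evaluating contexts through holes with arguments is the technique presented by Sands \cite{San98}. The sequence of rotations that attains our bound is the well-known longest chain of the Tamari lattice.

\end{document}
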